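\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}\usepackage{lmodern,microtype,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ten}{\otimes_A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\Omega}
\newcommand{\extd}{{\rm d}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\imath}{\mathrm{i}}

\title[Riemannian geometry on trees for arbitrary exterior algebras]{Quantum Riemannian geometry on trees\\ for arbitrary exterior algebras}
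\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Majid proved that, for the minimal exterior algebra, a tree carries a quantum Riemannian geometry (QRG) with positive ratio metric precisely when it is a Dynkin diagram of finite or affine type. We remove the restriction on the exterior algebra. For any choice of it, a tree with such a QRG is either a Dynkin diagram or consists of $d$ arms joined at one vertex, where $5\le d\le k(k+1)/2$ and $k$ is the number of relations among the 2-forms based at that vertex. The ADE classification therefore persists with two relations per vertex, and in valency at most four with any number of relations. It fails with three relations and in valency five. In the two ranges where it persists we also remove the sign condition on the metric: the metrics that occur are those given by a nowhere zero adjacency eigenvector with eigenvalue in $[-2,2]$. The remaining positive ratio cases reduce to one matrix equation. This is solvable for all stars and for a positive proportion of six-armed trees, and is unsolvable for almost all five-armed trees.
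\end{abstract}
\maketitle

\section{Introduction}

In quantum Riemannian geometry (QRG) \cite{BegMa} one equips an algebra $A$ with an exterior algebra $\Om$ and a metric $g\in\Om^1\ten\Om^1$. One then looks for a quantum Levi-Civita connection (QLC), meaning a torsion-free bimodule connection that preserves $g$, and over $\C$ one asks it to preserve the star operation too. When $A$ is the algebra of functions on the vertices of a graph, $\Om^1$ is spanned by the arrows and a metric gives each arrow a nonzero real weight \cite{Ma:gra}. The metric has \emph{positive ratio} if opposite arrows have weights of equal sign. A star-preserving QLC need not exist for any metric, so its existence is a condition on the graph.

Following work on paths \cite{ArgMa:dis} and stars \cite{BegMa:gra}, Majid \cite[Corollary 3.14]{Ma:tre} showed that the trees with a positive ratio QRG are the \emph{Dynkin trees}
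\[
 A_n\ (n\ge2),\qquad D_n,\ \widetilde D_n\ (n\ge4),\qquad E_6,E_7,E_8,\qquad \widetilde E_6,\widetilde E_7,\widetilde E_8 .
\]
That theorem concerns one exterior algebra, $\Om_{\min}$, which has a single relation among the 2-forms based at each vertex. The graph only determines $\Om^1$, however, and each further relation in degree two weakens the torsion condition. One would therefore like to know whether the Dynkin diagrams reflect the geometry of trees or the choice of $\Om_{\min}$. A first step is \cite[Lemma 3.4 and Corollary 3.5]{Ma:tre}, which determine the metric ratios without using torsion and exclude two families of binary trees for all quotients of $\Om_{\min}$.

Here we treat all trees and all exterior algebras. Let $d_x$ be the degree of a vertex $x$ and $k_x$ the number of independent relations among the 2-forms based at $x$. We call $x$ \emph{exceptional} if
\begin{equation}\label{eq:exceptional}
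 5\le d_x\le \frac{k_x(k_x+1)}2 .
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that a tree with a positive ratio QRG, for any exterior algebra, is a Dynkin tree or a spider with exceptional centre. A \emph{spider} is a tree with just one vertex of degree at least three. Conversely, the Dynkin trees have such a QRG for every exterior algebra in which each basic 2-form occurs in a relation. No vertex with $k_x\le2$ or $d_x\le4$ is exceptional, and the case $k_x=1$ contains Majid's classification. The obstruction also applies to graphs with cycles, see Proposition~\ref{prop:graphs}.

When there are no exceptional vertices, the positive ratio assumption can be dropped as well. By Theorem~\ref{thm:real}, the real metrics that occur are exactly those whose ratios come from a nowhere zero adjacency eigenvector with eigenvalue in $[-2,2]$, and one fixed quotient of $\Om_{\min}$ realises all of them. For $\Om_{\min}$ itself this criterion was proved in \cite[Theorem 3.6]{Ma:tre} for paths and spiders. As an application, the perfect binary tree with $k\ge2$ levels has a QRG for some exterior algebra if and only if $k\ne5$.

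Section~\ref{sec:spiders} concerns the spiders with five or more arms. One might expect that none of them has a positive ratio QRG, or else that all of them do. Both statements are false. Every star occurs, and three relations at the centre already allow five or six equal arms of any length, so both ends of \eqref{eq:exceptional} are attained for $k_x=3$. Every spider is contained in one that occurs, so Theorem~\ref{thm:main} gives the strongest possible restriction on subtrees. Moreover, a positive proportion of the six-armed spiders occur, while almost no five-armed spiders do. We do not obtain a list of the spiders that occur; for these, our necessary and sufficient condition is the matrix equation in Lemma~\ref{lem:spider}.

Our local equations resemble Ocneanu's biunitarity condition in subfactor theory, and several steps have precedents there. The exclusion of degree three is a version of his triple point obstruction, see \cite{Haa}. Haagerup and Schou \cite[Chapter 1]{Sch} used Perron eigenvector estimates to reduce the biunitary problem, for squared norm between $4$ and $5$, essentially to spiders. They also listed the four-armed spiders with a biunitary connection, see \cite[Theorem 7.1]{AMP}. Those results do not apply here, because star preservation gives $\overline BB=I$ in place of unitarity and our matrices need not be bounded. The answers differ too: their list is infinite, whereas $\widetilde D_4$ is our only four-armed spider. The upper bound in \eqref{eq:exceptional} is proved by an indefinite form of Gerzon's argument for equiangular lines \cite{LemSei}. We begin in Section~\ref{sec:pre} with the formalism and the local equations.

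\section{Preliminaries and notation}\label{sec:pre}

We use the conventions of \cite{Ma:tre}. Throughout, $G$ is a finite connected simple graph with vertex set $X$, $|X|\ge2$, and $A=\C(X)$. The set of neighbours of $x$ is $N(x)$, and $x$ is \emph{branching} if $d_x=|N(x)|\ge3$. The adjacency matrix is $A_G$. By Smith's theorem \cite{Smi}, its Perron eigenvalue is at most $2$ if and only if $G$ is a Dynkin tree or a polygon.

Each edge gives two arrows, and $\Om^1$ has a basis element $\omega_{xy}$ for each arrow $x\to y$, with
\[
 f\omega_{xy}=f(x)\omega_{xy},\quad \omega_{xy}f=f(y)\omega_{xy},\quad
 \extd f=[\theta,f],\quad \theta=\sum_{x\to y}\omega_{xy},\quad \omega_{xy}^*=-\omega_{yx}.
\]
Put $\omega_{xyz}=\omega_{xy}\ten\omega_{yz}$, and let $\dagger$ be the antilinear map with $\dagger\omega_{xyz}=\omega_{zyx}$. A (real) metric and its ratios are
\[
 g=\sum_{x\to y}g_{xy}\omega_{xyx},\quad g_{xy}\in\R\setminus\{0\},\qquad
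 h_{xy}=\frac{g_{xy}}{g_{yx}},\qquad H_x=\sum_{y\in N(x)}h_{xy}.
\]
Positive ratio means that all $h_{xy}>0$.

An \emph{exterior algebra} $\Om$ is a differential graded $*$-algebra extending $(A,\Om^1,\extd)$ and generated by $A$ and $\Om^1$. Its space of relations at $x$ is
\[
 K_x=\Big\{c\in\C^{N(x)}:\ \sum_{y}c_y\,\omega_{xy}\wedge\omega_{yx}=0\Big\},\qquad k_x=\dim K_x .
\]
This space is stable under complex conjugation. We call $\Om$ \emph{full} if no $K_x$ lies in a coordinate hyperplane, that is, if every $\omega_{xy}\wedge\omega_{yx}$ occurs in a relation. For $\Om_{\min}$ one has $K_x=\C\one$, where $\one$ is the vector of ones. Hence $\Om_{\min}$ and all its quotients are full.

On a tree the $K_x$ determine $\Om^2$. Indeed, let $\delta_x$ be the indicator function of $x$. Applying $\extd$ to $\delta_x\extd\delta_z=0$, for $x,z$ at distance two, and to $\delta_x\extd\delta_y=\omega_{xy}$ gives
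\begin{equation}\label{eq:tree-forms}
 \omega_{xy}\wedge\omega_{yz}=0\quad(x\ne z),\qquad \extd\omega=\theta\wedge\omega+\omega\wedge\theta\quad(\omega\in\Om^1).
\end{equation}
Conversely, any family of conjugation-stable subspaces $K_x$ occurs: impose these relations and \eqref{eq:tree-forms}, and set $\Om^n=0$ for $n\ge3$. Then $\extd^2=0$ because $\theta\wedge\theta$ commutes with $A$. The result is a quotient of $\Om_{\min}$ if every $K_x$ contains $\one$.

A bimodule connection $\nabla$ with generalised braiding $\sigma$ is a QLC if $\wedge\nabla=\extd$ and $\nabla g=0$. It is star-preserving if $\nabla(\omega^*)=\sigma\dagger\nabla\omega$. A \emph{QRG for $\Om$} is a metric together with a star-preserving QLC. We use the following standard facts, see \cite[Chapter 8]{BegMa} and \cite[Sections 2.1 and 3]{BegMa:gra}. In any QRG,
\begin{equation}\label{eq:sigma}
 (\dagger\sigma)^2=\id,\qquad \sigma_{12}\sigma_{23}(g\ten\omega)=\omega\ten g\quad(\omega\in\Om^1),\qquad \wedge(\id+\sigma)=0 .
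\end{equation}
On a tree, the bimodule connections are the maps $\nabla\omega=\theta\ten\omega-\sigma(\omega\ten\theta)$ with $\sigma$ a bimodule map, and such a connection is a star-preserving QLC if and only if \eqref{eq:sigma} holds.

A bimodule map $\sigma$ fixes the endpoints of two-paths. Write $\sigma_{xz}[w,y]$ for the coefficient of $\omega_{xwz}$ in $\sigma(\omega_{xyz})$, and call $B_x=\sigma_{xx}$ the \emph{return block} at $x$. The next lemma is a form of \cite[Propositions 3.1 and 3.3]{BegMa:gra}. For trees, the constancy of $H_x$ and the necessity of \eqref{eq:B1}--\eqref{eq:B3} are in \cite[Lemma 3.4]{Ma:tre} and its proof. For polygons, the constancy is in \cite{BSZ}.

\begin{lemma}[Local equations]\label{lem:local}
\textup{(i)} In any QRG on $G$, $H_x$ has the same value $\lambda$ at all vertices, and
\begin{align}
 \overline{B_x}B_x&=I,\label{eq:B1}\\
 B_x[y,w]\,\overline{B_x[w,y]}&=h_{xy}h_{xw}\qquad(y\ne w),\label{eq:B2}\\
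 B_x[y,y]&=h_{xy}\overline{B_y[x,x]},\label{eq:B3}\\
 \im(B_x+I)&\subseteq K_x.\label{eq:B4}
\end{align}
Here the bar is entrywise conjugation, and \eqref{eq:B2} is asserted when $x$ lies on no $4$-cycle.

\textup{(ii)} On a tree with a given metric and exterior algebra, every solution of \eqref{eq:B1}--\eqref{eq:B4} comes from a unique star-preserving QLC.
\end{lemma}
\begin{proof}
(i) The first equation of \eqref{eq:sigma} says that $\overline{\sigma_{zx}}\sigma_{xz}=I$, which includes \eqref{eq:B1}. The third gives \eqref{eq:B4}. Write the second as $\sigma_{23}(g\ten\omega_{xw})=\sigma_{12}^{-1}(\omega_{xw}\ten g)$ and compare coefficients. It becomes
\begin{equation}\label{eq:rotate}
 g_{xy}\,\sigma_{yw}[z,x]=g_{wz}\,\overline{\sigma_{zx}[y,w]}
\end{equation}
for all closed walks $x\to y\to z\to w\to x$. Combining this with the same equation for the walk $y\to x\to w\to z\to y$ gives
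\[
 h_{xy}\,\overline{\sigma_{wy}[x,z]}\,\sigma_{yw}[z,x]=h_{wz}\,\sigma_{xz}[w,y]\,\overline{\sigma_{zx}[y,w]} .
\]
Fix the edge $xw$ and sum over $y,z$. On the left the sum over $z$ is $h_{xy}$, and on the right the sum over $y$ is $h_{wz}$. Thus $H_x=H_w$. Next take $z=x$ and $y\ne w$. If $x$ lies on no $4$-cycle then $\sigma_{yw}$ is a scalar, the left side is $h_{xy}$, and we obtain \eqref{eq:B2}. Finally, \eqref{eq:B3} is \eqref{eq:rotate} with $z=x$ and $w=y$.

(ii) On a tree every closed walk as above has $z=x$ or $w=y$. When just one of these holds, \eqref{eq:rotate} is, up to conjugation and relabelling, the formula
\[
 \sigma(\omega_{yxw})=\frac{g_{wx}}{g_{xy}}\,\overline{B_x[y,w]}\,\omega_{yxw}\qquad(y\ne w).
\]
This defines the remaining blocks. They obey $\overline{\sigma_{wy}}\sigma_{yw}=1$ by \eqref{eq:B2}, and the torsion condition on them is empty by \eqref{eq:tree-forms}. Hence \eqref{eq:sigma} holds.
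\end{proof}

Under \eqref{eq:B2}, the diagonal entries of \eqref{eq:B1} read
\begin{equation}\label{eq:diag}
 |B_x[y,y]|^2=1-\lambda h_{xy}+h_{xy}^2 .
\end{equation}
We will also use the freedom to rescale a return block.

\begin{lemma}\label{lem:rescale}
Let $d_x\ge2$, let $B_x$ obey \eqref{eq:B1} and \eqref{eq:B2}, and let $u\in\R^{N(x)}$ be nowhere zero. Then $\im(B_x+I)$ is conjugation-stable and lies in no coordinate hyperplane. There is an invertible real diagonal matrix $D$ such that $u\in\im(DB_xD^{-1}+I)$. Replacing $B_x$ by $DB_xD^{-1}$ does not affect \eqref{eq:B1}--\eqref{eq:B3}.
\end{lemma}
\begin{proof}
We have $\overline{B_x}+I=(B_x+I)B_x^{-1}$, and the off-diagonal entries of $B_x$ are nonzero. This proves the first assertion. A subspace with these two properties contains a nowhere zero real vector, since a real vector space is not a finite union of proper subspaces. Choose $D$ to send this vector to $u$. The last assertion is immediate.
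\end{proof}

In particular, on a tree with a QRG, fullness holds automatically at every vertex other than a leaf.

\section{Quantum Riemannian geometry on trees for any exterior algebra}\label{sec:trees}

We first prove an obstruction to $\lambda>2$ that involves only one return block. We then apply it to positive ratio metrics, and afterwards to all real metrics.

\subsection{An obstruction at a single vertex}

\begin{theorem}[Vertex obstruction]\label{thm:vertex}
Let $h_1,\dots,h_d$ be real, with $0<|h_i|\le1$ and $\lambda=\sum_ih_i>2$. Suppose that $B\in M_d(\C)$ obeys
\begin{equation}\label{eq:matrix}
 \overline BB=I,\qquad B_{ij}\overline{B_{ji}}=h_ih_j\quad(i\ne j),
\end{equation}
and let $k=\rank(B+I)$. Then $5\le d\le k(k+1)/2$.
\end{theorem}
\begin{proof}
At least three of the $h_i$ are positive, so $d\ge3$. Put $b_i=|B_{ii}|$, so that $b_i^2=1-\lambda h_i+h_i^2$. Then
\[
 (\tfrac\lambda2-h_i)^2-b_i^2=\tfrac{\lambda^2}4-1>0,\qquad (1-\tfrac\lambda2h_i)^2-b_i^2=(\tfrac{\lambda^2}4-1)h_i^2>0 .
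\]
Also $\lambda/2-h_i>0$ and $2-\lambda h_i=1+b_i^2-h_i^2\ge0$. Hence
\begin{equation}\label{eq:b-bounds}
 b_i<\tfrac\lambda2-h_i,\qquad b_i<1-\tfrac\lambda2h_i .
\end{equation}

\emph{Degree three.} For $i\ne j$, substitute $\overline{B_{mj}}=h_jh_m/B_{jm}$ in the $(i,j)$ entry of $B\overline B=I$. This gives
\begin{equation}\label{eq:rows}
 h_j\sum_{m\ne i,j}h_m\frac{B_{im}}{B_{jm}}=-B_{ii}\overline{B_{ij}}-B_{ij}\overline{B_{jj}} .
\end{equation}
Multiply this by the same equation for $(j,i)$. Using $|B_{ij}B_{ji}|=|h_ih_j|$ and the first bound in \eqref{eq:b-bounds}, we find
\begin{equation}\label{eq:key}
 \Big|\sum_{m\ne i,j}h_m\frac{B_{im}}{B_{jm}}\Big|\,\Big|\sum_{m\ne i,j}h_m\frac{B_{jm}}{B_{im}}\Big|
 \le(b_i+b_j)^2<\Big(\sum_{m\ne i,j}h_m\Big)^2 .
\end{equation}
For $d=3$ the two outer expressions are equal, a contradiction.

\emph{Degree four.} For $\{i,j,m,n\}=\{1,2,3,4\}$ put
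\[
 W=B_{im}B_{jn},\qquad V=B_{in}B_{jm},\qquad Y(ij|mn)=W/V .
\]
We claim that one of these cross ratios is real and positive. Since $|\det B|=1$ and \eqref{eq:matrix} is unchanged on multiplying $B$ by a phase, we may assume $\det B=1$. Let $S=\{i,j\}$ and $S'=\{m,n\}$. Jacobi's formula for complementary minors says that $B^{-1}$ and $B$ have the same minor in rows $S$ and columns $S'$, the sign being $(-1)^{1+2+3+4}=1$. As $B^{-1}=\overline B$, this minor is real. The same holds with $S,S'$ exchanged. Therefore
\[
 W-V\in\R,\qquad B_{mi}B_{nj}-B_{ni}B_{mj}=h_1h_2h_3h_4\,\overline{\Big(\frac{V-W}{WV}\Big)}\in\R .
\]
If $W=V$ for some choice of indices, the claim holds. Otherwise $WV$ is always real. Now $B_{ij}/B_{ji}=|B_{ij}|^2/(h_ih_j)$ is real. So any two of $B_{12}B_{34}$, $B_{13}B_{24}$, $B_{14}B_{23}$ have real product, and hence any two have real quotient. All the cross ratios are then real, and
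\[
 Y(12|34)\,Y(13|42)\,Y(14|23)=\frac{B_{24}}{B_{42}}\,\frac{B_{32}}{B_{23}}\,\frac{B_{43}}{B_{34}}
 =\frac{|B_{24}B_{32}B_{43}|^2}{(h_2h_3h_4)^2}>0 .
\]
The three factors cannot all be negative, which proves the claim.

Let $Y=Y(ij|mn)>0$. Then also $Y(mn|ij)=1/\overline Y>0$. At most one of $h_1,\dots,h_4$ is negative, so we may assume $h_m,h_n>0$. The left side of \eqref{eq:key} is now
\[
 h_m^2+h_n^2+h_mh_n(Y+Y^{-1})\ge(h_m+h_n)^2,
\]
again a contradiction. Thus $d\ge5$.

\emph{The upper bound.} Let $E=B+I$ and $M_{ij}=E_{ij}\overline{E_{ji}}$. By \eqref{eq:matrix},
\[
 M=hh^T+\operatorname{diag}\big(2-\lambda h_i+2\Re B_{ii}\big),
\]
which is positive definite by the second bound in \eqref{eq:b-bounds}. Factorise $E_{ij}=\sum_{a=1}^kP_{ia}Q_{ja}$. For $\xi\in\C^d$, define a $k\times k$ matrix by $T_{ab}=\sum_i\xi_iP_{ia}\overline{Q_{ib}}$. Then
\[
 \sum_{i,j}\xi_iM_{ij}\overline{\xi_j}=\sum_{a,b}T_{ab}\overline{T_{ba}} .
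\]
If $d>k(k+1)/2$, some $\xi\ne0$ makes $T$ antisymmetric. The right side is then $-\sum|T_{ab}|^2\le0$, contradicting positive definiteness.
\end{proof}

\subsection{Trees admitting a QRG with a positive ratio metric}

For positive ratios, Theorem~\ref{thm:vertex} applies at every branching vertex where \eqref{eq:B2} holds. The graph need not be a tree.

\begin{proposition}\label{prop:graphs}
Let $G$ be neither a Dynkin tree nor a polygon, and suppose that it has a positive ratio QRG for an exterior algebra $\Om$. Then every branching vertex that lies on no $4$-cycle is exceptional. If $G$ has no $4$-cycles, it is a spider.
\end{proposition}
\begin{proof}
For a real function $f$ on $X$, summing $2f_xf_y\le h_{xy}f_x^2+h_{yx}f_y^2$ over the edges gives $f^TA_Gf\le\lambda f^Tf$. Hence $\lambda>2$ by Smith's theorem. Write $\lambda=q+q^{-1}$ with $q>1$. Every ratio is at most $\lambda$, so every ratio is at least $1/\lambda$.

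Let $x$ lie on no $4$-cycle. By \eqref{eq:diag}, each $h_{xy}$ is at most $q^{-1}$ or at least $q$. If one of them is at least $q$, the others sum to at most $q^{-1}<2/\lambda$, and so $d_x\le2$. Thus, if $x$ is branching, all $h_{xy}\le q^{-1}$. Theorem~\ref{thm:vertex} and \eqref{eq:B4} then show that $x$ is exceptional.

Suppose that $G$ has no $4$-cycles. It is not a path or polygon, so it has a branching vertex $x_0$. Any neighbour $x_1$ has $h_{x_1x_0}\ge q$. So $x_1$ is a leaf, or has just one further neighbour $x_2$, and then $h_{x_2x_1}\ge q$. Continuing, we meet only vertices of degree at most two. The walk therefore never returns to $x_0$ and ends at a leaf. Hence $G$ is a spider.
\end{proof}

For existence, suppose that $H_x=\lambda=z+\bar z$ with $|z|=1$, and let $h_x$ be the column vector $(h_{xy})_{y\in N(x)}$. Since $(\one h_x^T)^2=\lambda\one h_x^T$, the matrix
\begin{equation}\label{eq:TL}
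 S_x=-I+z\,\one h_x^T
\end{equation}
obeys \eqref{eq:B1} and \eqref{eq:B2}. It is the return block of \cite[Lemma 2.1(ii)]{Ma:tre}, and has the form of a Temperley--Lieb braid generator. The next lemma is the propagation step in the proof of \cite[Theorem 3.6]{Ma:tre}. We repeat it because we need it for $\lambda>2$ and for arbitrary initial blocks.

\begin{lemma}\label{lem:arms}
Let $G$ be a tree with a metric for which $H_x=\lambda$ is constant. Let $G_0$ be a nonempty subtree containing all branching vertices. Suppose that matrices $B_x$, $x\in G_0$, obey \eqref{eq:B1} and \eqref{eq:B2}, and obey \eqref{eq:B3} on the edges of $G_0$. Then they extend to a solution of \eqref{eq:B1}--\eqref{eq:B3} on $G$ with $\rank(B_x+I)\le1$ for $x\notin G_0$.
\end{lemma}
\begin{proof}
Work outward from $G_0$. Let $x$ have predecessor $p$, and put $a=h_{xp}$ and $a'=\lambda-a$. Equation \eqref{eq:B3} prescribes $\beta=B_x[p,p]$, and \eqref{eq:diag} at $p$ gives $|\beta|^2=1-aa'$. If $x$ is a leaf, then $a'=0$ and we take $B_x=(\beta)$.

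Otherwise $a'\ne0$ is the other ratio at $x$. The number $r_1=1+\beta$ obeys $|r_1|^2+aa'=r_1+\bar r_1$, so it is nonzero. Set $r_2=aa'/\bar r_1$ and $B_x=-I+\one r^T$. Then \eqref{eq:B2} holds. Also $r_2/r_1$ is real and $\bar r_1+\bar r_2=1+\bar r_1/r_1$. Hence $(\bar r_1+\bar r_2)r=r+\bar r$, which is \eqref{eq:B1}.
\end{proof}

We say that a metric has the \emph{Perron ratios} if $h_{xy}=v_y/v_x$ for the positive eigenvector $v$ of $A_G$. Such metrics have one free nonzero real parameter per edge.

\begin{theorem}\label{thm:main}
Let $G$ be a tree and $\Om$ any exterior algebra on it.

\textup{(i)} If $G$ has a positive ratio QRG for $\Om$, then the metric has the Perron ratios, and $G$ is either a Dynkin tree or a spider whose centre $c$ obeys $5\le d_c\le k_c(k_c+1)/2$.

\textup{(ii)} If $G$ is a Dynkin tree and $\Om$ is full, then every metric with the Perron ratios has a star-preserving QLC.

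In particular, let $\Om$ be full, and suppose either that all $k_x\le2$ or that $G$ is not a spider with five or more arms. Then $G$ has a positive ratio QRG for $\Om$ if and only if it is a Dynkin tree.
\end{theorem}
\begin{proof}
(i) On a tree we can write $h_{xy}=v_y/v_x$ with $v$ positive. The constancy of $H_x$ says that $A_Gv=\lambda v$. The rest is Proposition~\ref{prop:graphs}.

(ii) Here $\lambda\le2$. If $G$ is a path or a spider, let $G_0$ be a single vertex, namely the centre in the second case. Otherwise $G=\widetilde D_n$ with $n\ge5$, and we let $G_0$ be the path joining the two branching vertices. Put $B_x=S_x$ on $G_0$. For $\widetilde D_n$ we have $z=1$ and $h_{xy}=1$ on the edges of $G_0$, so both sides of \eqref{eq:B3} vanish there.

Lemma~\ref{lem:arms} now gives a solution of \eqref{eq:B1}--\eqref{eq:B3} with all $\rank(B_x+I)\le1$. By fullness, each $K_x$ contains a nowhere zero real vector. So \eqref{eq:B4} is automatic at the leaves, and Lemma~\ref{lem:rescale} arranges it at the other vertices. Apply Lemma~\ref{lem:local}(ii).
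\end{proof}

\begin{remark}
The choice $\Om^2=0$ is allowed. Thus a tree with a positive ratio metric and any star-preserving metric-compatible bimodule connection, whatever its torsion, is a Dynkin tree or a spider with at least five arms.
\end{remark}

\subsection{Metrics with ratios of either sign}

Choose a root $o$ in a tree. Let $\Om_o$ be the quotient of $\Om_{\min}$ by the relations $\omega_{xp}\wedge\omega_{px}=0$, where $x\ne o$ and $p$ is the parent of $x$. Thus $K_o=\C\one$, while for $x\ne o$ the space $K_x$ is spanned by $\one$ and the basis vector $e_p$. This algebra does not depend on the metric.

\begin{theorem}\label{thm:real}
For any real metric on a tree $G$ and any root $o$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a star-preserving QLC for some exterior algebra with no exceptional vertex.
\item[(ii)] There is a star-preserving QLC for $\Om_o$.
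\item[(iii)] $h_{xy}=v_y/v_x$ for a nowhere zero real vector $v$ with $A_Gv=\lambda v$ and $|\lambda|\le2$.
\end{enumerate}
If all degrees are at most four, then \textup{(i)} places no restriction on the exterior algebra.
\end{theorem}
\begin{proof}
Since $\Om_o$ has $k_x\le2$, (ii) implies (i).

Assume (i). As before, $h_{xy}=v_y/v_x$ with $v$ nowhere zero and $A_Gv=\lambda v$. Choose $x$ with $|v_x|$ maximal, so that all $|h_{xy}|\le1$. Equation \eqref{eq:B2} is unchanged if every $h_{xy}$ at $x$ changes sign. So if $|\lambda|>2$, Theorem~\ref{thm:vertex} applies to $B_x$ and makes $x$ exceptional. This proves (iii).

Assume (iii), and choose phases $z,\zeta$ with $z+\bar z=\lambda$ and $\zeta^2=-\bar z$. Put $B_o=S_o$. For $x$ with parent $p$, put $B_x=D_xS_xD_x$, where $D_x$ is diagonal with entry $\zeta$ at $p$ and $1$ elsewhere. As $\overline{D_x}=D_x^{-1}$, equations \eqref{eq:B1} and \eqref{eq:B2} still hold. Since $x$ is not the parent of $p$, we have $B_p[x,x]=zh_{px}-1$, and
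\[
 B_x[p,p]=-\bar z(zh_{xp}-1)=\bar z-h_{xp}=h_{xp}\overline{B_p[x,x]} .
\]
This is \eqref{eq:B3}, which is the same condition for the two arrows of an edge. Finally,
\[
 B_x+I=(I-D_x^2)+z(D_x\one)(D_xh_x)^T
\]
has image in the span of $e_p$ and $\one$. Lemma~\ref{lem:local}(ii) gives (ii).
\end{proof}

Let $T_k$ be the perfect binary tree with levels $0,\dots,k-1$. For $k\ge4$ it has no QRG for $\Om_{\min}$, and no positive ratio QRG for any quotient \cite[Theorem 3.3 and Corollary 3.5]{Ma:tre}. We can now settle the remaining case.

\begin{corollary}
For every $k\ge2$ other than $k=5$, the tree $T_k$ has a QRG for $\Om_o$. The tree $T_5$ has no QRG for any exterior algebra.
\end{corollary}
\begin{proof}
All degrees are at most three, so we need only test Theorem~\ref{thm:real}(iii). On a tree, a nowhere zero eigenvector $v$ spans its eigenspace. Indeed, if $w$ is in that eigenspace, then $v_xw_y-v_yw_x$ is a divergence-free flow on the edges, and hence is zero. It follows that $v$ is fixed by the automorphisms fixing the root, so it has a constant value $v_i$ on level $i$.

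Put $N=k+1$. Up to scale, the nonzero solutions of $v_{i-1}+2v_{i+1}=\lambda v_i$ with $v_{-1}=v_k=0$ are
\[
 v_i=2^{-i/2}\sin\frac{(i+1)j\pi}{N},\qquad \lambda=2\sqrt2\cos\frac{j\pi}N,\qquad 1\le j<N .
\]
So we need $j$ coprime to $N$ with $N/4\le j\le3N/4$. Take $j=(N-1)/2$ if $N$ is odd, $j=N/2-1$ if $4\mid N$, and $j=N/2-2$ if $N\equiv2\pmod4$ and $N\ge10$. For $N=6$ there is no such $j$.
\end{proof}

\begin{corollary}
Attach a path of $\ell$ edges at a fixed vertex of a tree $G$. For all sufficiently large $\ell$, the resulting tree has a QRG for $\Om_o$.
\end{corollary}
\begin{proof}
The Perron eigenvalues $\lambda_\ell$ of these trees are strictly increasing and bounded by some $C$. By interlacing with the added path, each tree has at most $2|X|$ eigenvalues outside $[-2,2]$. Only finitely many algebraic integers of degree at most $2|X|$ have all their conjugates in $[-C,C]$. So for large $\ell$, some Galois conjugate of $\lambda_\ell$ lies in $[-2,2]$. The Perron vector can be taken with entries in $\mathbb Q(\lambda_\ell)$, and its corresponding conjugate satisfies Theorem~\ref{thm:real}(iii).
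\end{proof}

\section{Spiders with five or more arms}\label{sec:spiders}

We return to positive ratio metrics. Let $G$ be a spider with centre $c$ and $d\ge5$ arms, the $i$th having $\ell_i$ edges. Call $G$ \emph{admissible} if it has a positive ratio QRG for some exterior algebra. Its Perron eigenvalue is $\lambda=q+q^{-1}\ge\sqrt5$, where $q\ge(1+\sqrt5)/2$.

Put $(m)_q=(q^m-q^{-m})/(q-q^{-1})$. Along an arm, starting from the leaf, the Perron vector is proportional to $(1)_q,(2)_q,\dots$. So the ratios $h_i$ at the centre, and the diagonal moduli $b_i$ given by \eqref{eq:diag}, are
\begin{equation}\label{eq:spider-data}
 h_i=\frac{(\ell_i)_q}{(\ell_i+1)_q}\in[\lambda^{-1},q^{-1}),\qquad
 b_i=\frac1{(\ell_i+1)_q}\in[\tfrac12q^{-\ell_i},q^{-\ell_i}],\qquad \sum_ih_i=\lambda .
\end{equation}

\begin{lemma}\label{lem:spider}
The spider is admissible if and only if \eqref{eq:matrix} has a solution $B$ for these $h_i$. In that case, all metrics with the Perron ratios have a star-preserving QLC for a quotient of $\Om_{\min}$ with $k_c=\rank(B+I)$ and $k_x=1$ for $x\ne c$.
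\end{lemma}
\begin{proof}
Necessity follows from Lemma~\ref{lem:local}(i) and Theorem~\ref{thm:main}(i). Given $B$, extend it by Lemma~\ref{lem:arms}, and use Lemma~\ref{lem:rescale} to put $\one$ in $\im(B_x+I)$ at each vertex other than a leaf. Then take $K_c=\im(B_c+I)$ and $K_x=\C\one$ elsewhere.
\end{proof}

In particular, it suffices to find a symmetric unitary matrix with $|B_{ij}|^2=h_ih_j$ for $i\ne j$.

\subsection{Explicit solutions and sharpness}

The construction in (ii) below adapts the use of Paley matrices for complex Hadamard matrices \cite{Szo} and for complex symmetric conference matrices \cite{EtT}.

\begin{proposition}\label{prop:examples}
\textup{(i)} Every star with $d\ge5$ leaves is admissible.

\textup{(ii)} Let $n\equiv1\pmod4$ be a prime power. A spider with $n$ arms of equal length, and possibly one further arm of any length, is admissible.

\textup{(iii)} A spider with exactly five or six arms, all of equal length, is admissible with $k_c=3$.
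\end{proposition}
\begin{proof}
(i) Here $h_i=d^{-1/2}$, and we take the Fourier matrix $B_{ij}=d^{-1/2}\zeta^{ij}$ with $\zeta=e^{2\pi\imath/d}$.

(ii) Let $h,b$ be the values \eqref{eq:spider-data} on the equal arms and $h_0,b_0$ those on the further arm. If there is no further arm, put $h_0=0$ and $b_0=1$. In either case
\[
 b^2+(n-1)h^2+hh_0=1,\qquad b_0^2+nhh_0=1 .
\]
Let $J=\one\one^T$, and let $P_{ij}=\chi(i-j)$ for the quadratic character $\chi$ of $\mathbb F_n$. This matrix is symmetric, with $P\one=0$ and $P^2=nI-J$. Since $nh=\lambda-h_0\ge q$, we have $(n-1)h\ge4q/5>1$. So we can choose $\phi$ with $b+(n-1)h\cos\phi=b_0$. Put
\[
 U=bI+h\cos\phi\,(J-I)+\imath h\sin\phi\,P .
\]
Then $U$ is symmetric, its off-diagonal entries have modulus $h$, and $U\one=b_0\one$. On $\one^\perp$, the product $\overline UU$ is a scalar $\kappa$. Taking the trace gives
\[
 b_0^2+(n-1)\kappa=n\big(b^2+(n-1)h^2\big)=n-1+b_0^2,
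\]
so $\kappa=1$. If there is no further arm, take $B=U$. Otherwise take
\[
 B=\begin{pmatrix}-b_0&\sqrt{hh_0}\,\one^T\\ \sqrt{hh_0}\,\one&U\end{pmatrix}.
\]
This acts as $U$ on $\one^\perp$ and as a real reflection on the complementary plane, so it is unitary.

(iii) For $n=5$, the matrix $P$ has eigenvalue $\sqrt5$ with multiplicity two, so $U$ has an eigenspace of dimension at least two. For six arms, let $C$ be a real symmetric conference matrix of order six; it has zero diagonal, other entries $\pm1$, and $C^2=5I$. Then $B=bI+\imath hC$ is a solution with an eigenspace of dimension three. In each case, multiply by a phase to make the eigenvalue $-1$. This gives $\rank(B+I)\le3$, and equality holds by Theorem~\ref{thm:vertex}.
\end{proof}

Thus neither `two relations' nor `degree four' can be raised in the ADE classification. We also obtain a complete answer for subtrees.

\begin{corollary}
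A tree is contained in a tree with a positive ratio QRG, for some exterior algebra, if and only if it is a path, a spider or $\widetilde D_n$.
\end{corollary}
\begin{proof}
This class is closed under taking subtrees, so necessity follows from Theorem~\ref{thm:main}(i). Paths and $\widetilde D_n$ are Dynkin trees, and every spider lies in one of the spiders in Proposition~\ref{prop:examples}(ii).
\end{proof}

\subsection{Non-existence for five arms}

\begin{theorem}\label{thm:five}
There is a constant $L$ such that, in every admissible five-armed spider, the lengths of the two shortest arms differ by at most $L$. Hence the admissible proportion of the arm lengths in $\{1,\dots,N\}^5$ is $O(1/N)$.
\end{theorem}
\begin{proof}
Label the arms so that $\ell_0\le\ell_1\le\dots\le\ell_4$, and let $B$ solve \eqref{eq:matrix}. All implied constants below are absolute. From $\lambda\le5/q$ we get $q\le2$, so $2/5\le h_i<1$.

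We first bound $B$. To an oriented triangle $i\to m\to j\to i$ on the five indices, attach
\[
 \tau_{imj}=\frac{|B_{im}B_{mj}B_{ji}|}{h_ih_mh_j}.
\]
Reversing the orientation inverts this number. Dividing \eqref{eq:rows} by $|B_{ij}|$ shows that, for fixed $i\ne j$, three complex numbers of moduli $h_m\tau_{imj}$ have a sum of modulus at most $2$.

Suppose that $T=\max\tau_{imj}$ tends to infinity along a sequence of spiders and solutions. Pass to a subsequence on which each $\tau_{imj}/T$ converges, and call an oriented triangle \emph{large} if its limit is positive. By the preceding paragraph, each arrow of a large triangle lies in a second large triangle. An edge lies in only three triangles, and none is large in both orientations. So no edge is used in both directions by large triangles. Now take a large triangle $i\to j\to m\to i$. The second large triangles on its arrows give paths
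\[
 j\to u\to i,\qquad m\to u'\to j,\qquad i\to u''\to m,
\]
with $u,u',u''\notin\{i,j,m\}$. These three indices are distinct, since otherwise some edge is used in both directions. That requires six indices, a contradiction.

Thus the $\tau_{imj}$ are uniformly bounded. Conjugate $B$ by a positive diagonal matrix so that $|B_{0i}|=|B_{i0}|$ for all $i$. Then $|B_{ij}|=\tau_{0ij}\sqrt{h_ih_j}$ for distinct nonzero $i,j$. So all off-diagonal entries are uniformly bounded above and away from zero.

Put $\eps=b_1$. We show that $b_0=O(\eps)$, which proves the theorem by \eqref{eq:spider-data}. We may assume that $\eps$ is small. For $i\ge1$ we have $b_i\le\eps$, and $h_i=q^{-1}+O(\eps^2)$ because $b_i^2=(q-h_i)(q^{-1}-h_i)$. Let $\{i,j,n\}=\{2,3,4\}$ and $s_m=B_{im}/B_{jm}$. Equation \eqref{eq:rows} for $(i,j)$ and for $(j,i)$ gives
\[
 h_0s_0+h_1s_1=-h_ns_n+O(\eps),\qquad \frac{h_0}{s_0}+\frac{h_1}{s_1}=-\frac{h_n}{s_n}+O(\eps).
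\]
Multiplying these yields $s_0/s_1+s_1/s_0=-\rho+O(\eps)$, where $\rho=h_0/h_1\in(0,1]$. Put $t_i=B_{0i}/B_{1i}$. By \eqref{eq:matrix}, $s_0/s_1=\overline{t_j}/\overline{t_i}$. Hence
\begin{equation}\label{eq:t}
 t_i^2+t_j^2+\rho\,t_it_j=O(\eps)\qquad\text{for distinct } i,j\in\{2,3,4\}.
\end{equation}
In particular, $(t_i-t_j)^2=-(2+\rho)t_it_j+O(\eps)$ is bounded away from zero. Subtract the instances of \eqref{eq:t} for $(i,n)$ and $(j,n)$, and divide by $t_i-t_j$. This gives $t_i+t_j+\rho t_n=O(\eps)$. Summing over the three choices of $n$, we get $t_2+t_3+t_4=O(\eps)$. The left side of \eqref{eq:rows} for the pair $(0,1)$ is therefore $O(\eps)$. Its right side has modulus at least $(b_0-b_1)|B_{01}|$, so $b_0=O(\eps)$.
\end{proof}

\subsection{Existence for six arms}

With six arms the lengths need not be close to each other.

\begin{theorem}\label{thm:six}
There is a constant $L'$ such that every six-armed spider with
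\[
 \max_i\ell_i\le2\min_i\ell_i-L'
\]
is admissible. Hence the admissible proportion of the arm lengths in $\{1,\dots,N\}^6$ is at least $2^{-6}-o(1)$.
\end{theorem}
\begin{proof}
Let $R=C/\sqrt5$, with $C$ the conference matrix used above. It is a point of the $21$-dimensional manifold $\mathcal S\cong U(6)/O(6)$ of symmetric unitary matrices. A tangent vector at $R$ is $Z+\imath W$, with $Z,W$ real symmetric, $ZR=-RZ$ and $WR=RW$. As $R$ has eigenvalues $\pm1$, each of multiplicity three, such $Z$ form a space of dimension $9$ and such $W$ a space of dimension $12$.

Let $\mathcal Q$ be the space of real arrays $(a_{ij})_{i<j}$ modulo those of the form $f_i+f_j$. It has dimension $15-6=9$. Near $R$, define
\[
 F:\mathcal S\to\R^6\times\mathcal Q,\qquad F(B)=\big((\Im B_{ii})_i,\ [\log|B_{ij}|^2]\big).
\]
Then $F(R)=0$, and the derivative at $R$ sends $Z+\imath W$ to $((W_{ii})_i,[10R_{ij}Z_{ij}])$. We check that it is onto. For real diagonal $D$, the matrix $W=D+RDR$ commutes with $R$. Its diagonal entries are $D_i+\frac15\sum_{j\ne i}D_j$, and these can be prescribed arbitrarily. Next suppose that $R_{ij}Z_{ij}=f_i+f_j$ for all $i\ne j$. Since $ZR$ is antisymmetric,
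\[
 0=(ZR)_{ii}=4f_i+\sum_jf_j,
\]
so $f=0$. Then $Z$ is diagonal with $Z_{ii}+Z_{jj}=0$ for all $i\ne j$, and so $Z=0$. The map $Z\mapsto[R_{ij}Z_{ij}]$ is thus injective, and by dimensions bijective.

By the submersion theorem there is a smooth family $B(y)\in\mathcal S$, for small $y\in\R^6$, with $B(0)=R$ and $F(B(y))=(y,0)$. By the injectivity just proved, its derivative at $0$ has $Z=0$. So $x_i(y)=\Re B(y)_{ii}$ obeys $|x_i(y)|\le\gamma\max_j y_j^2$ near $0$, for an absolute constant $\gamma$.

Let $\ell=\min_i\ell_i$ and $\eps=q^{-\ell}$. The hypothesis gives $\ell\ge L'$, and by \eqref{eq:spider-data} it gives $\frac12q^{L'}\eps^2\le b_i\le\eps$. For $L'$ large, $\eps$ is therefore small and $\gamma\eps^2\le b_i\le\eps$. The continuous map
\[
 y\longmapsto\Big(\sqrt{b_i^2-x_i(y)^2}\Big)_{i}
\]
then sends $[0,\eps]^6$ to itself, and has a fixed point by Brouwer's theorem. At this point $B=B(y)$ has $|B_{ii}|=b_i$, and $|B_{ij}|^2=e^{f_i+f_j}$ for $i\ne j$ and some $f\in\R^6$. Its rows are unit vectors, so
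\[
 \sum_{j\ne i}e^{f_i+f_j}=1-b_i^2=\sum_{j\ne i}h_ih_j .
\]
The left side is the gradient of the strictly convex function $\sum_{i<j}e^{f_i+f_j}$, and so it determines $f$. Hence $e^{f_i}=h_i$, and Lemma~\ref{lem:spider} applies. For the last assertion, the hypothesis holds whenever all $\ell_i$ lie in $[(N+L')/2,N]$.
\end{proof}

Table~\ref{tab:summary} collects the positive ratio results. We have not computed $L$ or $L'$. It remains open to list the admissible spiders, even for five arms, and to decide whether the bound $d\le k(k+1)/2$ is attained for any $k\ge4$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Tree&For $\Om_{\min}$ \cite{Ma:tre}&For some $\Om$\\
\midrule
Dynkin trees&Yes&Yes\\
Other trees with two or more branching vertices&No&No\\
Other spiders with three or four arms&No&No\\
Stars with five or more leaves&No&Yes\\
Five equal arms&No&Yes\\
Five arms, the two shortest differing by more than $L$&No&No\\
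Six arms with $\max\ell_i\le2\min\ell_i-L'$&No&Yes\\
\bottomrule
\end{tabular}
\medskip
\caption{Existence of positive ratio QRGs on trees.}\label{tab:summary}
\end{table}

\begin{thebibliography}{99}
\bibitem{AMP} N.~Afzaly, K.~Morrison and D.~Penneys, The classification of subfactors with index at most $5\frac14$, arXiv:1509.00038.
\bibitem{ArgMa:dis} J.~N.~Argota-Quiroz and S.~Majid, Quantum Riemannian geometry of the discrete interval and $q$-deformation, \emph{J. Math. Phys.} \textbf{64} (2023) 051701.
\bibitem{BegMa} E.~J.~Beggs and S.~Majid, \emph{Quantum Riemannian Geometry}, Grundlehren der mathematischen Wissenschaften \textbf{355}, Springer (2020).
\bibitem{BegMa:gra} E.~Beggs and S.~Majid, Quantum geodesic flows on graphs, \emph{Lett. Math. Phys.} \textbf{114} (2024) 112.
\bibitem{BSZ} A.~Bochniak, A.~Sitarz and P.~Zalecki, Riemannian geometry of a discretized circle and torus, \emph{SIGMA} \textbf{16} (2020) 143.
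\bibitem{EtT} B.~Et-Taoui, Infinite family of equi-isoclinic planes in Euclidean odd dimensional spaces and of complex symmetric conference matrices of odd orders, arXiv:1409.4282.
\bibitem{Haa} U.~Haagerup, Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$, in \emph{Subfactors (Kyuzeso, 1993)}, World Scientific (1994) 1--38.
\bibitem{LemSei} P.~W.~H.~Lemmens and J.~J.~Seidel, Equiangular lines, \emph{J. Algebra} \textbf{24} (1973) 494--512.
\bibitem{Ma:gra} S.~Majid, Noncommutative Riemannian geometry on graphs, \emph{J. Geom. Phys.} \textbf{69} (2013) 74--93.
\bibitem{Ma:tre} S.~Majid, Riemannian geometry and quantum gravity on trees, arXiv:2611.23103.
\bibitem{Sch} J.~K.~Schou, \emph{Commuting Squares and Index for Subfactors}, Ph.D. thesis, Odense University (1990), arXiv:1304.5907.
\bibitem{Smi} J.~H.~Smith, Some properties of the spectrum of a graph, in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach (1970) 403--406.
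\bibitem{Szo} F.~Sz\"oll\H{o}si, Exotic complex Hadamard matrices, and their equivalence, arXiv:1001.3062.
\end{thebibliography}
\end{document}
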